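\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}\renewcommand{\P}{\mathbb{P}}\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathrm{H}}\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
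\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Local-global principles for 0-cycles and pencils of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction for 0-cycles, for an arbitrary smooth projective variety $X$ over a number field $k$, to the corresponding statement for $k$-rational points on simply connected pencils of torsors under abelian varieties. The only assumption on $X$ is that its Albanese variety has finite Tate--Shafarevich group. The same construction reduces the conjecture to its simply connected case. We also show that locally constant Brauer classes do not control weak approximation for 0-cycles on Kummer varieties, which answers a question of Balestrieri, Greven, Newton, Sankar, Santicola and Trip.
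\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$ with set of places $\Omega$. For $\delta\in\Z$, let $Z_0^\delta(X)$ be the set of 0-cycles of degree $\delta$. Let $Z^\delta_{0,\Omega}(X)^{\Br}$ be the set of families $(z_v)_v\in\prod_{v}Z_0^\delta(X_{k_v})$ that are orthogonal to $\Br(X)$. We consider two properties.
\begin{itemize}[leftmargin=4.5em]
\item[$(\mathrm{BM})$] The set $X(k)$ is dense in the Brauer--Manin set $X(k_\Omega)^{\Br}$.
\item[$(\mathrm{BM}_0)$] For all $\delta$, all $(z_v)_v\in Z^\delta_{0,\Omega}(X)^{\Br}$, all $n\geq 1$ and all finite $S\subset\Omega$, some $z\in Z_0^\delta(X)$ has the same class as $z_v$ in $\CH_0(X_{k_v})/n$ for every $v\in S$.
\end{itemize}
The first property can fail, for instance on bielliptic surfaces \cite{Sko99}. The second is conjectured to hold for every $X$ \cite{CT95}, following conjectures of Colliot-Th\'el\`ene--Sansuc and Kato--Saito. It holds for curves whose Jacobian has finite Tate--Shafarevich group \cite{Sai89,CT99}, and for many fibrations over curves with rationally connected fibres \cite{HW16}. The existence of a 0-cycle of degree $1$ was recently proved for some surfaces of general type dominated by products of hyperelliptic curves, assuming finiteness of Tate--Shafarevich groups \cite{CTSS26}.

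A different line of work deduces results on 0-cycles from $(\mathrm{BM})$ for $X$ over all finite extensions of $k$. Liang did this for rationally connected varieties \cite{Lia13}, Ieronymou for K3 surfaces \cite{Ier21}, and Balestrieri and Newton for Kummer varieties \cite{BN21}. One can also use rational points on $\Sym^rX$, whose Brauer--Manin obstruction is studied in \cite{LLZ26,CZ26}. Neither approach is suited to an arbitrary $X$. The Brauer group may grow under field extensions. Moreover $X$ and all its symmetric powers may be of general type, and then $(\mathrm{BM})$ is not expected. The refined obstructions of \cite{BGNSST} avoid the first difficulty for generalised Kummer varieties and bielliptic surfaces. The price is that the Brauer--Manin set is replaced by a set that may be smaller.

We show that a single class of auxiliary varieties, none of them of general type, is enough for every $X$.

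\begin{definition}
An \emph{abelian pencil} is a smooth, projective, geometrically integral $k$-variety $Z$ with a morphism $Z\to\P^1_k$ whose generic fibre is a torsor under an abelian variety. It is \emph{semistable} if this abelian variety has semistable reduction at every point of $\P^1_k$.
\end{definition}

\begin{theorem}\label{thm:construction}
Let $X$ be a smooth, projective, geometrically integral $k$-variety such that $\Sha(\Alb_X)$ is finite. Let $(z_v)_v\in Z^\delta_{0,\Omega}(X)^{\Br}$, let $n\geq1$, and let $S\subset\Omega$ be finite. Then there are a geometrically simply connected semistable abelian pencil $Z$ over $k$ and an open set $\mathcal U\subset Z(k_\Omega)$ such that
\begin{enumerate}[(i)]
\item $\mathcal U$ meets $Z(k_\Omega)^{\Br}$;
\item every point of $Z(k)\cap\mathcal U$ gives a 0-cycle of degree $\delta$ on $X$ with the same class as $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
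\end{enumerate}
\end{theorem}

This has the following immediate consequence.

\begin{theorem}\label{thm:main}
Suppose that all geometrically simply connected semistable abelian pencils over $k$ satisfy $(\mathrm{BM})$. Then $(\mathrm{BM}_0)$ holds for every smooth, projective, geometrically integral $k$-variety $X$ such that $\Sha(\Alb_X)$ is finite.
\end{theorem}

Nothing is assumed about the geometry or the Brauer group of $X$, and no extension of $k$ appears. For example, the hypothesis implies the Hasse principle for 0-cycles of degree $1$ on smooth hypersurfaces of every degree and of dimension at least $3$.

\begin{remark}
Theorem~\ref{thm:main} is a reduction and not a proof of the conjecture, because its hypothesis is open. Abelian pencils are the setting of Swinnerton-Dyer's method \cite{SD95,CTSSD98}. That method produces rational points assuming Schinzel's hypothesis and finiteness of Tate--Shafarevich groups. It also requires rational torsion points on the generic fibre, which our pencils need not have.
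\end{remark}

The construction also gives a reduction that involves 0-cycles only.

\begin{theorem}\label{thm:sc}
Suppose that $(\mathrm{BM}_0)$ holds for all smooth, projective, geometrically simply connected $k$-varieties. Then it holds for every smooth, projective, geometrically integral $k$-variety $X$ such that $\Sha(\Alb_X)$ is finite.
\end{theorem}

Finally we return to the varieties of \cite{BGNSST}. Under the hypothesis of Theorem~\ref{thm:main}, the refined sets that control weak approximation there are dense in the Brauer--Manin set (Corollary~\ref{cor:refined}). That paper leaves open whether descent together with locally constant Brauer classes already controls weak approximation on generalised Kummer varieties. We show unconditionally that it does not (Proposition~\ref{prop:locconst}).

\subsection{Outline of the paper}
Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:curves} studies the family of complete intersection curves in $X$. In Section~\ref{sec:local} we move the local 0-cycles onto one such curve $C$. In Section~\ref{sec:descent} we lift them to a torsor $Y$ under the abelian variety whose first homology is the lattice of vanishing cycles of $C$. The torsor $Y$ has many Brauer classes over which we have no control. In Section~\ref{sec:pencil} we make $Y$ a fibre of a pencil to which these classes do not extend. Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:kummer} treats refined obstructions.

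The idea of studying cycles through vanishing cycles on hyperplane sections is borrowed from Schoen's work on 1-cycles over finite fields \cite{Sch98}; see also \cite{SS26}. The use of Hilbert irreducibility to control the Brauer group of a specialisation goes back to Harari \cite{Har94}.

\subsection{Notation and conventions}
We fix an embedding $\ol k\subset\C$ and write $\ol X=X_{\ol k}$. Homology is that of complex points, and cohomology is \'etale. We write $\mu$ for the sheaf of all roots of unity. For an abelian group or sheaf $M$, the part killed by a power of $n$ is $M[n^\infty]$. For a curve $C$ over a field $F$, the group $\Pic(C)$ consists of the classes of divisors defined over $F$. It may be smaller than the group of $F$-points of the Picard scheme $\Pic_C$.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a $k$-torsor under an abelian variety $A$. The map $\Br_1(P)\to\H^1(k,\Pic\ol P)$ is onto, and its kernel consists of the constant classes. So the Brauer--Manin pairing with a point $y\in P(k_\Omega)$ defines a character of $\H^1(k,A^\vee)$. We say that $y$ is \emph{orthogonal} to a subgroup of $\H^1(k,A^\vee)$ if this character vanishes on it. Translating $y$ by $(w_v)_v\in A(k_\Omega)$ changes the character, up to sign, by the sum of the local Tate pairings with the $w_v$.

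We use the following known results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:cont} \cite[Lemme 1.8]{Wit12} For $X$ smooth and projective, the map $(\Sym^rX)(k_v)\to\CH_0(X_{k_v})/n$ is locally constant.

\item\label{P:CT} \cite{Man71}, \cite[I.6]{Mil06} Suppose that $\Sha(A)$ is finite and that $y\in P(k_\Omega)$ is orthogonal to $\H^1(k,A^\vee)$. Then $y$ is the translate of a rational point by an element of $A(k)\otimes\widehat\Z$, up to the identity components of the groups $A(k_v)$ with $v$ archimedean.

\item\label{P:H2} \cite[I.6]{Mil06} The map $\H^2(k,A)\to\bigoplus_{v\text{ real}}\H^2(k_v,A)$ is injective.

\item\label{P:descent} \cite[Theorem 6.1.2]{Sko01} Let $M$ be a finitely generated Galois module and let $\lambda\colon M\to\Pic\ol P$ be equivariant. A point of $P(k_\Omega)$ lifts to an adelic point on some torsor of type $\lambda$ if and only if it is orthogonal to the Brauer classes coming from $\H^1(k,M)$.

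\item\label{P:sieve} (Ekedahl's sieve, see \cite[\S3]{BBL16}.) Let $\mathcal W\subset\P^N_{\cO_k}$ be closed, with generic fibre of codimension at least $2$. For every sufficiently large finite $S'\subset\Omega$, the points of $\P^N(k)$ whose reduction avoids $\mathcal W$ at all $v\notin S'$ are dense in $\prod_{v\in S'}\P^N(k_v)$.

\item\label{P:Hilbert} \cite[\S10.6]{Ser97} Let $U$ be a dense open subset of an affine space over $k$. Let $\rho$ be a continuous homomorphism from $\pi_1(U)$ to a finite product of compact $\ell$-adic Lie groups, where $\ell$ may vary. Then the decomposition group of some point of $U(k)$ has the same image under $\rho$ as $\pi_1(U)$.
\end{enumerate}

\section{Complete intersection curves}\label{sec:curves}

Replacing $X$ by $X\times\P^2$ does not change $\CH_0$, $\Br$ or $\Alb$, so we may assume that $d=\dim X\geq2$. Fix a projective embedding of $X$ and a large integer $m$. Let $B$ be the affine space $\H^0(X,\cO(m))^{d-1}$. For $b\in B$ let $C_b\subset X$ be the common zero scheme, and let $f\colon\cC\to B$ be the universal family. The projection $\cC\to X$ is a vector bundle.

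Let $B^\circ\subset B$ be the open set where $C_b$ is a smooth curve. Let $B'\supset B^\circ$ be the open set where $C_b$ is a geometrically integral curve that is smooth except for at most one node. Put $\Delta=B'\setminus B^\circ$ and $\cC'=f^{-1}(B')$. For a smooth fibre $C$, put
\[
\Lambda=\ker\bigl(\H_1(C,\Z)\to\H_1(X,\Z)\bigr).
\]
Write $\langle\,,\rangle$ for the intersection form and $\theta$ for its restriction to $\Lambda$.

\subsection{Monodromy}
The next lemma collects classical facts from Picard--Lefschetz theory (see \cite[Chapters 2 and 3]{Voi03}).

\begin{lemma}\label{lem:PL}
For $m$ large enough, the following hold.
\begin{enumerate}[(i)]
\item The map $\H_1(C,\Z)\to\H_1(X,\Z)$ is onto, and $\Lambda$ is generated by the vanishing cycles $\nu$. The geometric monodromy group is generated by the transvections $\tau_\nu(x)=x+\langle x,\nu\rangle\nu$. It permutes the vanishing cycles transitively up to sign.
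\item Every vanishing cycle belongs to a set of four vanishing cycles that is a basis of a unimodular sublattice of $\Lambda$.
\item The locus $\Delta$ is a smooth divisor, and $B\setminus B'$ and $\cC\setminus\cC'$ have codimension at least $2$. The image $B''\subset B$ of the smooth locus of $f$ has complement of codimension at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $x\in X$, consider the $b$ such that $x\in C_b$ and $f$ is not smooth at $(x,b)$. They form an irreducible subset of $B$ of codimension $d+1$. So $B\setminus B^\circ$ is irreducible, and the non-smooth locus of $f$ has codimension $2$ in $\cC$. In particular $\pi_1(B^\circ(\C))$ is generated by the conjugates of one meridian.

Now fix $d-2$ general equations. They define a smooth surface with the same $\H_1$ as $X$, and a Lefschetz pencil on this surface gives (i). For large $m$ the surface carries a member of $|\cO(m)|$ whose only singularity has type $A_4$ and is deformed versally. Its Milnor lattice is unimodular and has a basis of vanishing cycles. With transitivity this gives (ii).

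In particular $\nu\neq0$, so a curve in the family with a single node is irreducible. This proves the statements about $\Delta$ and $B\setminus B'$. A divisor in $\cC$ meets the smooth locus of $f$, so it cannot map into $B\setminus B'$. Finally, if $b\notin B''$, then $f$ fails to be smooth at three distinct points of $C_b$. For large $m$ three given points impose $3(d+1)$ conditions on $b$, and the points move in $3d$ parameters.
\end{proof}

By (ii) we have $\langle\Lambda,\nu\rangle=\Z$, so $\nu^\perp+\Lambda=\H_1(C,\Z)$. For $b\in\Delta$, the group $\nu^\perp$ is the first homology both of the smooth locus $C_b^{\rm sm}$ and of the generalised Jacobian of $C_b$. Therefore
\begin{equation}\label{eq:onto}
\H_1(C_b^{\rm sm},\Z)\to\H_1(X,\Z)\ \text{ is onto for all } b\in B'(\C).
\end{equation}

\begin{lemma}\label{lem:lin}
\begin{enumerate}[(i)]
\item Let $R$ be $\Z$ or $\Q/\Z$. Every monodromy-invariant alternating form $\omega\colon\Lambda\times\Lambda\to R$ equals $c\,\theta$ for some $c\in R$.
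\item The monodromy orbit of a non-zero element of $\Hom(\Lambda,\Q/\Z)$ has at least $4$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Invariance under $\tau_\nu$ means that $\langle x,\nu\rangle\omega(\nu,y)=\langle y,\nu\rangle\omega(\nu,x)$ for all $x,y$. Taking $x$ with $\langle x,\nu\rangle=1$ gives $\omega(\nu,\cdot)=c_\nu\theta(\nu,\cdot)$ for a unique $c_\nu\in R$. By transitivity $c_\nu$ is independent of $\nu$, and the $\nu$ generate $\Lambda$.

(ii) Passing to a multiple, we may assume that the element $\varphi$ has prime order $\ell$. Choose $\nu$ with $\varphi(\nu)\neq0$. The span of the orbit contains $\varphi\circ\tau_\nu-\varphi=\varphi(\nu)\langle\cdot,\nu\rangle$. Hence it contains $\langle\cdot,\nu'\rangle/\ell$ for every vanishing cycle $\nu'$. By Lemma~\ref{lem:PL}(ii), it has dimension at least $4$ over $\mathbb F_\ell$.
\end{proof}

\subsection{The abelian scheme of vanishing cycles}
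Let $J\to B^\circ$ be the relative Jacobian, identified with its dual. By Lemma~\ref{lem:PL}(i), restriction embeds the group $\Pic^\tau_X$ of numerically trivial line bundles in every fibre of $J$. Put
\[
A^\vee=J/\Pic^\tau_X,
\]
and let $A$ be the dual abelian scheme. On first homology, the map $A\to J$ induces the inclusion $\Lambda\subset\H_1(C,\Z)$.

Let $E=\H^1(\ol X,\mu)$, which is the torsion subgroup of $\Pic^\tau_X(\ol k)$. Define a sheaf $\cF$ on $B'$ by the exact sequence
\begin{equation}\label{eq:F}
0\to E\to R^1f_*\mu\to\cF\to0 .
\end{equation}
Over $B^\circ$ it is the torsion subsheaf of $A^\vee$, with stalk $\Hom(\Lambda,\Q/\Z)$. Its stalk at a point of $\Delta$ is $\Hom(\Lambda/\Z\nu,\Q/\Z)$, which is the group of $\tau_\nu$-invariants. So $\cF$ is the direct image of its restriction to $B^\circ$. Consequently $\H^1(B',\cF)$ is the group of classes in $\H^1(B^\circ,\cF)$ that are trivial on inertia along $\Delta$. The same description holds after pullback to a curve transversal to $\Delta$.

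\begin{lemma}\label{lem:lift}
Let $b_0\in B^\circ(k)$, $\beta\in\H^1(B',\cF)$ and $\gamma\in\H^1(k,J_{b_0})$. Suppose that $\gamma$ and $\beta(b_0)$ have the same image in $\H^1(k,A^\vee_{b_0})$. Then there is $\alpha\in\Br(X)$ such that $\alpha|_{C_{b_0}}$ and $\gamma$ have the same image in $\H^1(k,\Pic\ol C_{b_0})$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to $\gamma'\in\H^1(k,J_{b_0}(\ol k)_{\rm tors})$. The image of $\gamma'$ in $\H^1(k,\cF_{b_0})$ differs from $\beta(b_0)$ by an element of $A^\vee_{b_0}(k)\otimes\Q/\Z$. This group is a quotient of $J_{b_0}(k)\otimes\Q/\Z$, because $J_{b_0}(k)\to A^\vee_{b_0}(k)$ has finite cokernel. So we may assume that $\gamma'$ maps to $\beta(b_0)$.

By purity and homotopy invariance, $\H^2(B',E)=\H^2(k,E)$. The obstruction to lifting $\beta$ in \eqref{eq:F} lies in this group and vanishes at $b_0$, so it is zero. After adding a class from $\H^1(k,E)$, we obtain $\tilde\beta\in\H^1(B',R^1f_*\mu)$ with $\tilde\beta(b_0)=\gamma'$.

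We claim that $\H^3(B',\mu)\to\H^3(\cC',\mu)$ is injective. The smooth locus of $f$ maps onto $B''$. So a class in the kernel has zero residue at every codimension $2$ point of $B''\setminus B'$, and it extends to $B''$. By purity again, $\H^3(B'',\mu)=\H^3(k,\mu)=\H^3(k,\G_m)=0$. This proves the claim.

The Leray spectral sequence now shows that $\tilde\beta$ comes from a class in $\H^2(\cC',\mu)$. Let $\alpha$ be the image of that class in $\Br(\cC')=\Br(\cC)=\Br(X)$.
\end{proof}

\section{From local 0-cycles to local divisors}\label{sec:local}

Fix $(z_v)_v$, $n$ and $S$ as in Theorem~\ref{thm:construction}. We may enlarge $S$ and replace $n$ by a multiple. So assume that $2\deg X$ divides $n$, and that $S$ contains the archimedean places and the places dividing $n$.

Put $\Z_n=\prod_{\ell\mid n}\Z_\ell$. The Brauer pairing and the degree give a map
\[
\CH_0(X_{k_v})\to\Hom\bigl(\Br(X_{k_v})[n^\infty],\Q/\Z\bigr)\times\Z_n .
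\]
Let $M_v$ be the closure of its image. Since $\Br(X_{k_v})[n]$ is finite, $M_v$ is a finitely generated $\Z_n$-module.

\begin{definition}
A smooth curve $C\subset X_{k_v}$ is \emph{full} if $\Pic(C)\to M_v/n$ is onto.
\end{definition}

A closed point of $C_b$ at which $f$ is smooth deforms to all $v$-adically nearby fibres. By \ref{P:cont}, fullness is therefore an open condition on $b\in B^\circ(k_v)$.

\begin{lemma}\label{lem:full}
Let $v\nmid n$ be a finite place at which $X$ has a smooth projective model $\cX$, with special fibre $\cX_s$. Let $D$ be the smooth locus of the special fibre of the closure of $C$ in $\cX$. Suppose that $D$ is non-empty and geometrically connected, and that $\H^1(\ol\cX_s,\Z/n)\to\H^1(\ol D,\Z/n)$ is injective. Then $C$ is full.
\end{lemma}

\begin{proof}
Constant classes account for the degree, so every character of $M_v$ is given by some $\alpha\in\Br(X_{k_v})[n^\infty]$. Suppose that the character vanishes on $\Pic(C)$.

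Let $\chi\in\H^1(\cX_s,\Q/\Z)$ be the residue of $\alpha$, and lift it to $\tilde\chi\in\H^1(\cX,\Q/\Z)$. For a uniformiser $\varpi$, the class $\alpha-(\tilde\chi,\varpi)$ lies in $\Br(\cX)$, so it vanishes at all closed points of $X_{k_v}$. Evaluating $\alpha$ at unramified lifts of the closed points of $D$, we find that $\chi$ kills all Frobenius elements of $D$. By Chebotarev's theorem $\chi|_D=0$. The hypotheses then give $\chi=0$, so the character is trivial.
\end{proof}

\begin{proposition}\label{prop:curve}
There are an integer $m$ as in Lemma~\ref{lem:PL}, a point $b_0\in B^\circ(k)$, and classes $y_v\in\Pic(C_{k_v})$ of degree $\delta$ on $C=C_{b_0}$, one for each $v\in\Omega$, such that
\begin{enumerate}[(i)]
\item $y_v$ and $z_v$ have the same image in $\CH_0(X_{k_v})/n$ for $v\in S$;
\item $(y_v)_v$ is orthogonal to $\Br(X)[n^\infty]$, and to all elements of $\Br(C)$ of order prime to $n$.
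\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the curve.} Fix a smooth curve $C_1\subset X$ cut out by linear forms $l_1,\dots,l_{d-1}$. Enlarge $S$ so that Lemma~\ref{lem:full} applies to $C_1$ at all $v\notin S$.

Take $m$ to be a large power of $n$. For each $v\in S$, the Bertini theorem of \cite{AK79} gives a curve in $B^\circ(k_v)$ that contains the support of $z_v$ and a finite set of closed points generating $M_v/n$. All nearby curves are full. They also carry a divisor of degree $\delta$ that is congruent to $z_v$ in $\CH_0(X_{k_v})/n$.

For $v\notin S$ there are full curves in $B^\circ(k_v)$ as well. To see this, choose finitely many closed points of $(C_1)_{k_v}$ that generate $M_v/n$, and a form $s$ of degree $m-1$ vanishing at none of them. These are smooth points of $f$ above $(sl_1,\dots,sl_{d-1})$, so every nearby smooth member is full.

Let $\mathcal W$ be the closure of the image of $B\setminus B'$ in an integral model of $\P(B)$. Statement \eqref{eq:onto}, taken modulo $n$, spreads out by generic base change. So for $v$ outside a finite set $S'\supset S$, Lemma~\ref{lem:full} applies to every smooth member whose parameter reduces to a point outside $\mathcal W$. Enlarge $S'$ if necessary and apply \ref{P:sieve}. We obtain $b_0\in B^\circ(k)$ such that $C=C_{b_0}$ is full at every place. For each $v\in S$, the curve $C_{k_v}$ also carries a divisor $y'_v$ of degree $\delta$ congruent to $z_v$.

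\textbf{Step 2: the divisors.} Write the profinite completion of $\Pic(C_{k_v})$ as $N_v\times N'_v$, where $N_v$ is the part at the primes dividing $n$. By Nakayama's lemma $N_v\to M_v$ is onto. Choose $x_v\in N_v$ with the same image as $z_v$. For $v\in S$ the image of $z_v-y'_v$ lies in $nM_v$, so we can also require that $x_v\equiv y'_v$ modulo $nN_v$.

The hyperplane class $h\in\Pic(C)$ has degree $m^{d-1}\deg X$, which divides a power of $n$. So $x'_v=(\delta/\deg h)\,h$ is a well-defined element of $N'_v$. The pair $(x_v,x'_v)$ has degree $\delta\in\Z\subset\widehat\Z$. The compact Lie group $\Pic^0(C_{k_v})$ maps onto its profinite completion, so $(x_v,x'_v)$ is the image of a class $y_v$ of degree $\delta$.

By construction (i) holds. The class $y_v$ pairs with $\Br(X)[n^\infty]$ as $z_v$ does. It pairs with classes of order prime to $n$ as a multiple of $h$ that is independent of $v$. Since $h$ is global, (ii) follows.
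\end{proof}

We may add the same multiple of a hyperplane section of $C$ to all the $z_v$ and $y_v$, and subtract it at the end. So from now on we assume that $\delta>2g$, where $g$ is the genus of $C$.

\section{Descent along the lattice of vanishing cycles}\label{sec:descent}

Write $J_0$ and $A_0$ for the fibres of $J$ and $A$ at $b_0$. The kernel $J_1$ of $J_0\to\Alb_X$ is connected by Lemma~\ref{lem:PL}(i), and $J_1^\vee=J_0/\Pic^0_X$. The map $A_0\to J_0$ is an isogeny onto $J_1$. Its kernel $G$ satisfies $G(\ol k)=\H_1(X,\Z)_{\rm tors}$.

Put $P=\Pic^\delta_C$. Let $P\to\Alb_X^\delta$ be the natural map to the Albanese torsor of degree $\delta$. For $a\in\Alb^\delta_X(k)$, the fibre $P_a$ is a torsor under $J_1$.

\begin{definition}\label{def:Phi}
Let $\Phi\subset\H^1(k,A_0^\vee)$ be the subgroup generated by the elements of order prime to $n$ and by the images of the classes $\beta(b_0)$ with $\beta\in\H^1(B',\cF)[n^\infty]$.
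\end{definition}

\begin{proposition}\label{prop:descent}
After each $y_v$ is changed by an element of $n\Pic^0(C_{k_v})$, there exist
\begin{enumerate}[(i)]
\item a point $a\in\Alb_X^\delta(k)$ with $y=(y_v)_v\in P_a(k_\Omega)$;
\item a $G$-torsor $Y\to P_a$ that is geometrically isomorphic to $A_0\to J_1$;
\item a lift $\tilde y\in Y(k_\Omega)$ of $y$ that is orthogonal to $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:orth}
y\in P(k_\Omega)\text{ is orthogonal to the preimage of }\Phi\text{ in }\H^1(k,J_0).
\end{equation}
Suppose that $\gamma\in\H^1(k,J_0)$ and $\alpha\in\Br(C)$ have the same image in $\H^1(k,\Pic\ol C)$. The corestriction of $\alpha$ along the universal divisor is a Brauer class on $\Sym^\delta C$, whose value at a divisor is the pairing of that divisor with $\alpha$. Its image in $\H^1(k,\Pic\Sym^\delta\ol C)$ is the pullback of $\pm\gamma$ under the Abel--Jacobi map. So, up to sign, $y$ pairs with $\gamma$ as $(y_v)_v$ pairs with $\alpha$.

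Now let $\gamma$ map into $\Phi$. Split it into a part of order prime to $n$ and a part killed by a power of $n$. Proposition~\ref{prop:curve}(ii) applies directly to the first part, and through Lemma~\ref{lem:lift} to the second. This proves \eqref{eq:orth}.

\textbf{Step 2: the point $a$.} The group $\H^1(k,\Pic^0_X)$ maps to zero in $\H^1(k,A_0^\vee)$. By \eqref{eq:orth} and \ref{P:CT}, the image of $y$ in $\Alb^\delta_X(k_\Omega)$ is $a_0+\hat u$, up to archimedean identity components, with $a_0$ rational and $\hat u\in\Alb_X(k)\otimes\widehat\Z$.

The image of $n\Pic^0(C)$ has finite index in $\Alb_X(k)$. So $\hat u$ is the sum of a point $u\in\Alb_X(k)$ and the image of $n\hat w$, for some $\hat w\in\Pic^0(C)\otimes\widehat\Z$. Choose $w_v\in\Pic^0(C_{k_v})$ with the same image as $\hat w$ in the profinite completion, and replace $y_v$ by $y_v-nw_v$. This preserves \eqref{eq:orth}, because $\hat w$ is a limit of global classes. At finite places, $y_v$ now lies over $a=a_0+u$.

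At an archimedean place, the identity component of $J_0(k_v)$ is divisible. Hence it lies in $n\Pic^0(C_{k_v})$ and pairs trivially with all Brauer classes. It also maps onto the identity component of $\Alb_X(k_v)$. So we can arrange that $y\in P_a(k_\Omega)$.

\textbf{Step 3: the real places.} Let $\Psi\subset\H^1(k,J_1^\vee)$ be the preimage of $\Phi$, and let $\psi$ be the character of $\Psi$ defined by $y$. By \eqref{eq:orth}, $\psi$ kills the classes that come from $\H^1(k,J_0)$. By \ref{P:H2} applied to $\Pic^0_X$, a class comes from $\H^1(k,J_0)$ as soon as it does so at all real places. Therefore $\psi$ is induced by a character of
\[
\bigoplus_{v\text{ real}}\operatorname{coker}\bigl(\H^1(k_v,J_0)\to\H^1(k_v,J_1^\vee)\bigr).
\]
By local duality, this character is the pairing with points $w'_v\in J_1(k_v)$ that lie in the identity component of $J_0(k_v)$. Translating $y_v$ by $\pm w'_v$ makes $y$ orthogonal to $\Psi$.

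\textbf{Step 4: the torsor.} Let $\Phi_0\subset\Phi$ be a finite subgroup. There is a Galois lattice $M$ with an equivariant map to $A_0^\vee(\ol k)$ such that $\H^1(k,M)$ has image $\Phi_0$. Indeed, suppose that a class is given by a cocycle $(c_\sigma)$ on a finite Galois group $\Gamma$. Map the augmentation ideal $I\subset\Z[\Gamma]$ to $A_0^\vee(\ol k)$ by $\sigma-1\mapsto c_\sigma$. The group $\H^1(k,I)$ is cyclic, and its standard generator maps to the given class. Take $M$ to be a direct sum of such ideals.

Let $M'$ be the fibre product of $M$ and $J_1^\vee(\ol k)$ over $A_0^\vee(\ol k)$. It is an extension of $M$ by the character group of $G$, and $\H^1(k,M')$ maps into $\Psi$. By \ref{P:descent}, $y$ lifts to an adelic point on a torsor $\mathcal T\to P_a$ of type $M'\to\Pic\ol P_a$. Let $Y$ be the quotient of $\mathcal T$ by the torus dual to $M$. Then $Y\to P_a$ is as in (ii), and $\mathcal T\to Y$ has type $M\to A_0^\vee(\ol k)\subset\Pic\ol Y$. By \ref{P:descent} again, the resulting lift of $y$ to $Y(k_\Omega)$ is orthogonal to $\Phi_0$.

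Two torsors as in (ii) to which $y$ lifts differ by an element of the finite group $\Sha^1(k,G)$. On each of them the lifts of $y$ form a compact set, and orthogonality to $\Phi_0$ is a closed condition. So one pair $(Y,\tilde y)$ works for all $\Phi_0$.
\end{proof}

\section{The pencil and its Brauer group}\label{sec:pencil}

\subsection{Choice of the base}
Let $Q=B\times B\times B$. For $q=(q_1,q_2,q_3)\in Q$, define
\[
e_q\colon\A^1\to B,\qquad e_q(t)=b_0+q_1t+q_2t^2+q_3t^3,
\]
and write $e\colon\A^1\times Q\to B$ for the universal map. On $\{t\neq0\}$, the map $e$ is isomorphic to the projection $\G_m\times B\times B\times B\to B$ onto one factor.

There is a dense open set $U\subset Q$ whose points have the following properties:
\begin{itemize}
\item $q_3\in B^\circ$;
\item $e_q$ has image in $B'$ and is transversal to $\Delta$;
\item $e_q^{-1}(B^\circ)\to B^\circ$ is surjective on geometric fundamental groups.
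\end{itemize}
The first two hold generically by a dimension count and generic smoothness. The third holds for a general line through $b_0$, by Zariski's theorem. Finitely many generating loops can be deformed, so it holds on a non-empty analytic open subset of $Q(\C)$. Generic topological local triviality then gives it on a Zariski open set.

\begin{lemma}\label{lem:special}
There is $q\in U(k)$ such that $\H^1(B',\cF)[n^\infty]\to\H^1(\A^1_k,e_q^*\cF)[n^\infty]$ is onto.
\end{lemma}

\begin{proof}
Put $\cG=e^*\cF[n^\infty]$, and let $p\colon\A^1\times U\to U$ be the projection.

\textbf{Step 1.} The preimage of $\Delta$ in $\A^1\times U$ is finite and \'etale over $U$. So the sheaves $R^ip_*\cG[n^j]$ are locally constant and commute with base change. By Lemma~\ref{lem:lin}(ii) we have $p_*\cG=0$. Since $\cG$ is divisible, it follows that $(R^1p_*\cG)[n^j]=R^1p_*\cG[n^j]$, which has finite stalks. Hence $\pi_1(U)$ acts on the stalk of $R^1p_*\cG$ through a finite product of compact $\ell$-adic Lie groups. Choose $q\in U(k)$ as in \ref{P:Hilbert}. Then
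\[
\H^1(\A^1\times U,\cG)=\H^0(U,R^1p_*\cG)=\H^1(\A^1_{\ol k},\cG_q)^{\Gal(\ol k/k)}=\H^1(\A^1_k,\cG_q).
\]
It remains to show that every $\beta\in\H^1(\A^1\times U,\cG)$ agrees, on the fibre over $q$, with a class from $B'$.

\textbf{Step 2.} Call a geometric point $q'$ of $Q$ \emph{bad} if $e_{q'}^*\cF[n]$ has a non-zero section over $e_{q'}^{-1}(B^\circ)$. We claim that the generic point of a prime divisor $D\subset\ol Q$ is never bad. Suppose that it is.

Sections of finite \'etale schemes extend over normal schemes, and $e_{q'}^{-1}(B^\circ)$ always contains $t=0$. So badness is stable under specialisation, and all of $D$ is bad. The bad locus misses $U$ and is stable under the reparametrisations $t\mapsto\lambda t$. So $D$ is stable under them too, and it contains $0$.

Fix a general line $b_0+tb$. The hypersurface $D$ meets the plane $\{(r_1b,0,r_3b)\}$ in a non-zero point $q'$. Now $e_{q'}$ factors through the line by a non-constant map of degree at most $3$. Its monodromy group therefore has index at most $3$ in the full group. This contradicts Lemma~\ref{lem:lin}(ii).

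\textbf{Step 3.} By Step 2, the residue of $\beta$ along each divisor $\A^1\times D$ lies in a zero group. By purity, the restriction of $\beta$ to $e^{-1}(B^\circ)\cap(\A^1\times U)$ extends to $e^{-1}(B^\circ)$. Restrict further to $t\ne0$. Since $\H^0(B^\circ,\cF(-1))=0$, we have
\[
\H^1(\G_m\times B^\circ\times B\times B,\cG)=\H^1(B^\circ,\cF)[n^\infty].
\]
So on this open set $\beta=e^*\beta_1$ for some $\beta_1\in\H^1(B^\circ,\cF)[n^\infty]$. The map $e$ is smooth on $\G_m\times U$, and $\beta$ is defined along the preimage of $\Delta$ there. Hence $\beta_1$ is trivial on inertia along $\Delta$, and it lies in $\H^1(B',\cF)$. Finally, $e_q^*\beta_1$ and $\beta_q$ agree on a dense open subset of $\A^1$. They are equal because $\cG_q$ is the direct image of its restriction to that subset.
\end{proof}

\subsection{Construction of the pencil}
Fix $q$ as in Lemma~\ref{lem:special}. Homogenising $e_q$ gives a family of curves in $X$ over $\P^1$. Every fibre is geometrically integral with at most one node, and the fibre over $0$ is $C$. Let $\cP\to\P^1$ be the relative Picard scheme in degree $\delta$. It is smooth and quasi-projective, and it is a torsor under a semi-abelian scheme. Let $\cD$ be the scheme of relative effective Cartier divisors of degree $\delta$. Since $\delta>2g$, the map $\cD\to\cP$ is a Severi--Brauer scheme.

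The universal divisor is finite and flat over $\cD$ and maps to $X$. This gives a morphism $\cD\to\Alb^\delta_X$, which factors through $\cP$. By the trace on $\H^1$, it also gives a Galois-equivariant map
\begin{equation}\label{eq:pi1}
\pi_1^{\rm ab}(\ol\cP)=\pi_1^{\rm ab}(\ol\cD)\to\pi_1^{\rm ab}(\ol X).
\end{equation}
On the fibres over $\P^1$, this is the map \eqref{eq:onto}.

Let $\cP_a\subset\cP$ be the fibre over $a$. By \eqref{eq:onto} it is smooth over $\P^1$, with geometrically connected fibres. On $\ol\cP_a$ the map \eqref{eq:pi1} takes values in the torsion subgroup $G(\ol k)$. So it defines a Galois-invariant class in $\H^1(\ol\cP_a,G)$, which restricts on $\ol P_a$ to the class of $\ol Y$. The exact sequence
\[
0\to\H^1(k,G)\to\H^1(\cP_a,G)\to\H^1(\ol\cP_a,G)^{\Gal(\ol k/k)}\to\H^2(k,G)
\]
is compatible with restriction to $P_a$. Hence this class descends to a $G$-torsor $\cY\to\cP_a$ whose fibre over $t=0$ is $Y$. By \eqref{eq:onto}, the fibres of $\cY\to\P^1$ are geometrically connected.

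Let $Z$ be a smooth projective compactification of $\cY$ to which the map to $\P^1$ extends. Its generic fibre is a torsor under $A$, whose local monodromies are unipotent. So $Z$ is a semistable abelian pencil.

\begin{lemma}\label{lem:sc}
The varieties $\cY$ and $Z$ are geometrically simply connected.
\end{lemma}

\begin{proof}
The map $\cY\to\P^1$ is smooth and surjective with connected fibres. So $\pi_1(Y(\C))=\Lambda$ maps onto $\pi_1(\cY(\C))$, by \cite[Lemma 1.5]{Nor83}. The latter group is therefore abelian, so it is a quotient of the monodromy coinvariants of $\Lambda$. These vanish, because $(\tau_\nu-1)\Lambda=\Z\nu$ and the $\nu$ generate $\Lambda$. Finally, $\pi_1(Z(\C))$ is a quotient of $\pi_1(\cY(\C))$.
\end{proof}

\subsection{The Brauer group}

\begin{proposition}\label{prop:Br}
For every $\omega\in\Br(\cY)$, the class $\omega|_Y$ is algebraic, and its image in $\H^1(k,\Pic\ol Y)$ comes from $\Phi$. In particular $\tilde y$ is orthogonal to $\Br(\cY)$.
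\end{proposition}

\begin{proof}
Lift $\omega$ to $\tilde\omega\in\H^2(\cY,\mu)$. The image of $\tilde\omega$ in $\H^2(\ol Y,\mu)$ is a monodromy-invariant alternating form on $\Lambda$. By Lemma~\ref{lem:lin}(i) it lies in $(\Q/\Z)\theta$. By the same lemma, an ample class on $Z$ restricts to a non-zero integer multiple of $\theta$. So after changing $\tilde\omega$ by an element of $\Pic(\cY)\otimes\Q/\Z$, we may assume that it vanishes on $\ol Y$. It then vanishes on every geometric fibre over $T=e_q^{-1}(B^\circ)$.

The first direct image of $\mu$ along $\cY_T\to T$ is $e_q^*\cF$. The Leray spectral sequence therefore attaches to $\tilde\omega$ a class $\beta\in\H^1(T,e_q^*\cF)$. The classes $\beta(0)$ and $\omega|_Y$ have the same image in $\H^1(k,\Pic\ol Y)$.

We show that $\beta$ is trivial on inertia at each point of $\A^1\setminus T$. Let $\mathbb D$ be a small complex disc around such a point, with vanishing cycle $\nu$. Then
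\[
\H^1(\mathbb D^*,e_q^*\cF)=\Hom(\Lambda\cap\nu^\perp,\Q/\Z).
\]
Take $x\in\Lambda\cap\nu^\perp$. A loop of class $x$ in a fibre, carried around a circle in $\mathbb D^*$, sweeps out a torus. The value of $\beta$ at $x$ is the value of $\tilde\omega$ on this torus.

Now $x$ extends to a section $x(t)$ of the period sheaf of the generalised Jacobians over all of $\mathbb D$. For a holomorphic section $\sigma$ of $\cP_a$ over $\mathbb D$, consider the map
\[
(\mathbb R/\Z)\times\mathbb D\to\cP(\C),\qquad (s,t)\mapsto\sigma(t)+\exp(s\,x(t)).
\]
Since $x$ is zero in $\H_1(X,\Z)$, this map has image in $\cP_a(\C)$ and lifts to $\cY(\C)$. So the torus bounds a solid torus in $\cY(\C)$, and $\tilde\omega$ vanishes on it.

Thus $\beta\in\H^1(\A^1_k,e_q^*\cF)$. By Lemma~\ref{lem:special}, the part of $\beta$ killed by a power of $n$ comes from $\H^1(B',\cF)[n^\infty]$. The remaining part has order prime to $n$. So $\beta(0)$ maps into $\Phi$.
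\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take $Z$ and $\tilde y$ as above. Lemma~\ref{lem:sc} shows that $Z$ is geometrically simply connected, and Proposition~\ref{prop:Br} gives $\tilde y\in Z(k_\Omega)^{\Br}$.

Choose a finite set $S''\supset S$ outside which all curves of the family over $\P^1$ have geometrically integral reduction. For $v\notin S''$, the Weil bounds and Hensel's lemma show that every smooth member over $k_v$ has a divisor of degree $1$. So every $k_v$-point of its Picard scheme is the class of a divisor.

For $v\in S''$, the class $y_v$ contains an effective divisor $D_v\in\cD(k_v)$. The map $\cD\to\cP$ is smooth. By \ref{P:cont}, there is therefore a neighbourhood $\mathcal U_v\subset\cY_T(k_v)$ of $\tilde y_v$ with the following property: the image in $\cP$ of each of its points is the class of an effective divisor congruent to $y_v$ in $\CH_0(X_{k_v})/n$. Put
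\[
\mathcal U=\prod_{v\in S''}\mathcal U_v\times\prod_{v\notin S''}Z(k_v).
\]
This set contains $\tilde y$, which proves (i).

A point of $Z(k)\cap\mathcal U$ lies in $\cY_T(k)$, and so gives a point of $\cP(k)$. The fibre of $\cD$ above it is a Severi--Brauer variety with points over every $k_v$, so it has a $k$-point. This point is a divisor of degree $\delta$ on a smooth curve in $X$. For $v\in S$ it is congruent in $\CH_0(X_{k_v})/n$ to $y_v$, and hence to $z_v$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $V$ be a smooth projective compactification of $V^\circ=\cD\times_\cP\cY$. The map $V^\circ\to\cY$ is a Severi--Brauer scheme. So $V$ is geometrically simply connected, and $\Br(\cY)\to\Br(V^\circ)$ is onto. For every $v$, choose an effective divisor $D_v$ in the class $y_v$. By Proposition~\ref{prop:Br}, the point $(D_v,\tilde y_v)_v$ lies in $V(k_\Omega)^{\Br}$.

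By $(\mathrm{BM}_0)$ for $V$, some 0-cycle $\zeta$ of degree $1$ on $V$ is congruent to $(D_v,\tilde y_v)$ in $\CH_0(V_{k_v})/n$ for all $v\in S$. The closure of the universal divisor in $V\times X$ induces a map $\CH_0(V)\to\CH_0(X)$. This map commutes with field extensions, multiplies degrees by $\delta$, and sends $(D_v,\tilde y_v)$ to $D_v$. The image of $\zeta$ is the required class.
\end{proof}

\section{Refined obstructions on Kummer varieties and bielliptic surfaces}\label{sec:kummer}

We use the notation of \cite{BGNSST}. In particular, $f$ now denotes the covering of $X$ by a torsor under an abelian variety. In the Kummer case, $U\subset X$ is the open set over which $f$ is \'etale. A refined set $\widetilde Z_{0,\Omega}^{f,\mathcal B}$ is generated by the norms, from finite extensions $L/k$, of the images of $\Omega_L$-local points that lie on twists of $f$ and are orthogonal to $\mathcal B$. The symbol $\Be$ stands for any of the three groups of locally constant Brauer classes considered there.

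\begin{corollary}\label{cor:refined}
Assume the hypothesis of Theorem~\ref{thm:main}, and let $\delta\in\Z$.
\begin{enumerate}[(i)]
\item Let $X$ be a projective generalised Kummer variety. Then $Z_0^\delta(X)$ and $\widetilde Z^\delta_{0,\Omega}(U)^{f,\Br_{\rm nr}}$ are dense in $Z^\delta_{0,\Omega}(X)^{\Br}$.
\item Let $X$ be a bielliptic surface with $\Sha(\Alb_X)$ finite. Then $Z_0^\delta(X)$ and $\widetilde Z^\delta_{0,\Omega}(X)^{f,\Br}$ are dense in $Z^\delta_{0,\Omega}(X)^{\Br}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) the automorphism has finitely many fixed points. It therefore fixes no non-zero regular $1$-form, and $\Alb_X=0$. So Theorem~\ref{thm:main} applies in both cases. The refined sets lie in the Brauer--Manin set by functoriality and the projection formula. They contain a representative of every global class of degree $\delta$, by the moving lemma in case (i).
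\end{proof}

\begin{proposition}\label{prop:locconst}
Let $X$ be the Kummer variety of an abelian variety $A$, formed with the involution $-1$ and the trivial $2$-covering. Then the closure of $\widetilde Z^1_{0,\Omega}(U)^{f,\Be}$ contains $X(k_\Omega)$. Suppose that $k=\Q$ and that $A$ is the square of the elliptic curve $y^2=x^3+2$. Then this closure is strictly larger than that of $Z_0^1(X)$.
\end{proposition}

\begin{proof}
Let $S$ be a finite set of places, and let $x_v\in U(k_v)$ for $v\in S$. Each $x_v$ lifts to a quadratic twist of $A_{k_v}$. By weak approximation in $k^\times$, all of them lift to one global twist $A^\sigma$. At the other places, choose any local points of $A^\sigma$ above $U$.

A locally constant class on the preimage of $U$ is unramified. So it extends to $A^\sigma$ and is locally constant there. Its sum of local invariants can be computed at the origin, where it is zero. Thus the image of our point lies in $\widetilde Z^1_{0,\Omega}(U)^{f,\Be}$. Since $U(k_v)$ is dense in $X(k_v)$, the first claim follows from \ref{P:cont}.

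For the stated surface, Newton \cite[\S5]{New16} gives a class in $\Br(X)[3]$ that is not orthogonal to all of $X(\Q_\Omega)$. The pairing with this class factors through $\CH_0(X_{\Q_v})/3$ at finitely many places $v$. So it vanishes on the closure of $Z_0^1(X)$, which therefore does not contain $X(\Q_\Omega)$.
\end{proof}

\end{document}
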